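# A short proof of the Mi–Wang theorem on Ramsey goodness of complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mi and Wang determined the graphs $G$ of chromatic surplus one for which $K_{\alpha_1,\dots,\alpha_p,n}$ is $G$-good for all large $n$. Their proof uses the regularity lemma and the Erdős–Simonovits stability theorem. We give a short proof that uses only Ramsey's theorem and averaging. The same argument gives a threshold for $n$ that is exponential in a power of $|G|$. It also allows $K_{\alpha_1,\dots,\alpha_p}$ to be replaced by an arbitrary fixed graph.

## 1. Introduction

The Ramsey number $r(G,H)$ is the least $N$ such that every graph $R$ on $N$ vertices satisfies $G\subseteq R$ or $H\subseteq\overline R$. We write $|G|$ for the order of $G$, $G+H$ for the join, and $mG$ for $m$ disjoint copies of $G$. The complete $j$-partite graph with parts of size $m$ is $K_j(m)$, and $K_0(m)$ has no vertices.

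The *chromatic surplus* $s(G)$ is the least size of a colour class in a proper $\chi(G)$-colouring of $G$. Following Burr and Erdős [1], a connected graph $H$ is *$G$-good* if
$$r(G,H)=(\chi(G)-1)(|H|-1)+s(G).$$

We give a new proof of the following theorem.

**Theorem 1** (Mi and Wang [7]). *Let $p,\alpha_1,\dots,\alpha_p$ be positive integers, and let $t$ be the least positive integer that fails to divide some $\alpha_i$. Let $G$ be a graph with $m$ vertices, $\chi(G)=k+1\ge2$ and $s(G)=1$. Then $K_{\alpha_1,\dots,\alpha_p,n}$ is $G$-good for all large $n$ if and only if*
$$G\subseteq mT+K_{k-1}(m)\quad\text{for every tree }T\text{ on }t\text{ vertices.}$$

In the notation of [7], $t=\min_i\operatorname{snd}(\alpha_i)$.

### Previous work

Burr, Faudree, Rousseau and Schelp [3] proved goodness for $G=K_2+\ell K_1$. The condition with $T=K_2$ appears in the characterizations of Burr and Faudree [2] for large trees and of Liu and Li [6] for $K_p+nH$ with $p\ge2$. Mi and Wang [8] recently treated $K_1+nH$.

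Nikiforov and Rousseau [9] used the regularity lemma to show that large books $K_p+nK_1$ are $K_{k+1}$-good. Fox, He and Wigderson [4] gave a short proof of this without regularity. Using a stability argument, they extended it to complete multipartite $G$ with two parts of size one. Further cases are proved without regularity in [5].

To my knowledge, the only previous proof of Theorem 1 is that of [7]. It uses the regularity lemma, counting and embedding lemmas, and the Erdős–Stone theorem to show that a counterexample has nearly the Turán number of edges. It then applies the stability theorem and analyses several classes of exceptional vertices. The cases $k=1$ and $p=1$ are handled separately.

### What is new

The proof below never estimates the number of edges of a counterexample or determines its global structure. It finds an induced complete $k$-partite subgraph of bounded size. It then grows the vertices of the parts into connected pieces, until the pieces in some part have $t$ vertices. All values of $k$ and $p$ are treated together, and the only outside result used is Ramsey's theorem.

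The new ingredient is the growth step, Lemma 4. The starting step, Lemma 3, is the greedy argument of Fox, He and Wigderson [4, Section 2]. The construction in Section 2 and the divisibility observation (A) are from [7]. All of these are proved in full here.

The proof also gives two strengthenings, verified in Section 4. First, in the "if" direction it suffices that $n\ge 2^{m^c}$, where $c$ depends only on $k$ and $\sum_i\alpha_i$. Second, the fixed part of the large graph can be arbitrary. A *$C$-factor* is a spanning subgraph consisting of disjoint copies of $C$.

**Theorem 2.** *Let $G$ be as in Theorem 1, and let $F$ be any graph with at least one vertex. Then $F+nK_1$ is $G$-good for all large $n$ if and only if $G\subseteq mC+K_{k-1}(m)$ for every connected graph $C$ such that $|C|\le|F|+1$ and $\overline F$ has no $C$-factor.*

## 2. Notation and the "only if" direction

Put
$$a=\alpha_1+\dots+\alpha_p,\qquad H=K_{\alpha_1,\dots,\alpha_p,n},\qquad h=a+n,\qquad N=k(h-1)+1.$$
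The graph $K_k(h-1)$ contains no $G$, and its complement contains no $H$. So $H$ is $G$-good exactly when $r(G,H)\le N$.

Suppose that $H$ is $G$-good for all large $n$, and let $T$ be a tree on $t$ vertices. Take a large $n$ with $t\mid h$, and consider the $N$-vertex graph
$$R=(h/t)T+K_{k-1}(h-1).$$
Since $H$ is connected and has order $h$, a copy of $H$ in $\overline R$ would occupy exactly the vertices of $(h/t)T$. Each copy of $T$ would then lie inside one part of $H$, so $t$ would divide every $\alpha_i$, which is false. Hence $H\not\subseteq\overline R$, and so $G\subseteq R$. As $G$ has only $m$ vertices, $G\subseteq mT+K_{k-1}(m)$. $\square$

## 3. The "if" direction

Throughout this section, $R$ is a graph on $N$ vertices with $G\not\subseteq R$ and $H\not\subseteq\overline R$. Adjacency always refers to $R$. For $S\subseteq V(R)$, let
$$B(S)=S\cup\{v: v\text{ has no neighbour in }S\}.$$
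Each forbidden graph gives one simple fact.

**(A)** *If $|S|=a$ and all components of $R[S]$ have the same order $q<t$, then $|B(S)|\le h-1$.*

Indeed, $q$ divides every $\alpha_i$, so the components can be grouped into sets of sizes $\alpha_1,\dots,\alpha_p$. These sets and any $n$ further vertices of $B(S)$ would give a copy of $H$ in $\overline R$.

**(B)** *If $A_1,\dots,A_k$ are disjoint and pairwise completely joined, then every vertex of $R$ has fewer than $m$ neighbours in some $A_i$.*

Otherwise $R$ contains $K_1+K_k(m)$, which contains $G$ because $s(G)=1$.

**Lemma 3** (start). *For every positive integer $L$, if $n$ is large enough then $R$ contains an induced $K_k(L)$.*

*Proof.* We show by induction on $j\le k$ that, for every $L$ and all large $n$, there is an induced $K_j(L)$. Since $R$ contains no $K_m$, any $r(K_m,K_L)$ vertices include an independent set of size $L$. This settles $j=1$.

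Let $1\le j<k$, and take an induced $K_j((k+1)La)$ with vertex set $A$. Split each part into $(k+1)L$ sets of size $a$. This gives at most $(k^2-1)L$ sets $S$, each with $|B(S)|<N/k$ by (A). A vertex with fewer than $L$ neighbours in some part lies in $B(S)$ for at least $kL$ of these sets. So the number of such vertices is at most
$$\frac{(k^2-1)L\cdot N/k}{kL}=\Bigl(1-\frac1{k^2}\Bigr)N.$$

Thus at least $N/k^2$ vertices have at least $L$ neighbours in every part. They lie outside $A$, and at least $2^{-|A|}N/k^2$ of them have the same neighbourhood in $A$. For large $n$, some $L$ of these form an independent set. Together with $L$ common neighbours from each part, they induce $K_{j+1}(L)$. $\square$

**Lemma 4** (growth). *For every integer $L\ge m$ there is an integer $M=M(L)\ge L$, independent of $n$ and $R$, with the following property. Suppose that $R$ contains an induced*
$$MC_1+\dots+MC_k,$$
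*where each $C_i$ is connected and $1\le|C_i|<t$. Then, after renumbering the $C_i$, it contains an induced*
$$LC_1'+LC_2+\dots+LC_k,$$
*where $C_1'$ is connected and $|C_1'|=|C_1|+1$.*

*Proof.* Set
$$Q=2^{t^2}m^{2t}L,\qquad \lambda=\frac1{2akt},\qquad M=\frac{am\,(4Qt)^a}{\lambda}.$$
Note that $M\ge\max\{2amkQ,\,4aQ,\,2L\}$. Let $A_i$ be the vertex set of $MC_i$, and let $A=\bigcup_iA_i$. Call the $M$ components of $R[A_i]$ its *pieces*.

For each $i$, choose a random $a$-set $S_i\subseteq A_i$ as follows. Pick $a$ distinct pieces of $A_i$, one after another, uniformly at random. Then, independently of these picks,

- with probability $1-\lambda$, let $S_i$ be the union of the first $a/|C_i|$ picked pieces;
- with probability $\lambda$, let $S_i$ consist of one uniformly random vertex from each picked piece.

Fact (A) applies to $S_i$ in both cases. Put
$$f_i(v)=\Pr\bigl(v\in B(S_i)\bigr),\qquad f(v)=f_1(v)+\dots+f_k(v).$$
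Then $\sum_vf(v)=\sum_i\mathbb E|B(S_i)|\le k(h-1)=N-1$. In other words,
$$\sum_{v\in V(R)}\bigl(1-f(v)\bigr)\ge1.\tag{1}$$

*Step 1: many vertices outside $A$ have $f(v)<1$.* By (B), we can assign to each vertex $v$ a *type* $i$ such that $v$ has fewer than $m$ neighbours in $A_i$. Each piece is picked with probability $a/M$, so
$$1-f(v)\le 1-f_i(v)\le am/M\qquad\text{if $v$ has type $i$.}\tag{2}$$

If $v\in A_i$ and $v\notin B(S_i)$, then $S_i$ meets the piece of $v$ without containing all of it. This is possible only in the second case above, so it has probability at most $\lambda a/M$. The vertices of $A$ therefore contribute at most $ktM\cdot\lambda a/M=1/2$ to the sum in (1).

By (1) and (2), at least $M/(2am)\ge kQ$ vertices outside $A$ have $f(v)<1$. Choose a set $X$ of exactly $Q$ of them that have the same type, say type 1. Every $v\in X$ has a neighbour in $A_1$, because $f_1(v)<1$.

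*Step 2: $X$ is completely joined to many pieces of each other part.* Let $v\in X$ and $j\ge2$. By (2),
$$f_j(v)<1-f_1(v)\le am/M.$$
Suppose that at least $M/(2Q)$ pieces of $A_j$ contain a non-neighbour of $v$. Whatever the earlier picks were, each of the $a$ picks in $A_j$ is such a piece with probability at least $1/(2Q)-a/M\ge1/(4Q)$. A random vertex of such a piece is a non-neighbour of $v$ with probability at least $1/t$. Hence
$$f_j(v)\ge\lambda(4Qt)^{-a}=am/M,$$
a contradiction.

Summing over $v\in X$, fewer than $M/2$ pieces of $A_j$ fail to be completely joined to $X$. Let $A_j'$ be the union of $L$ pieces of $A_j$ that are completely joined to $X$.

*Step 3: attach $X$ to the pieces of $A_1$.* Apply (B) to $A_1\cup X,A_2',\dots,A_k'$. Since each $|A_j'|\ge m$, the graph $R'=R[A_1\cup X]$ has maximum degree less than $m$. So a ball of radius $2t$ in $R'$ has at most $m^{2t}$ vertices. We can therefore greedily choose $Q/m^{2t}=2^{t^2}L$ vertices of $X$ at pairwise distance greater than $2t$ in $R'$.

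For each chosen $v$, let $D_v$ consist of $v$ and one piece of $A_1$ containing a neighbour of $v$. Each $D_v$ is connected and has $|C_1|+1\le t$ vertices. Hence the sets $D_v$ are disjoint, and there are no edges between them. They induce at most $2^{t^2}$ non-isomorphic graphs, so some $L$ of them induce the same graph $C_1'$. These $L$ sets, together with $A_2',\dots,A_k'$, induce the required subgraph. $\square$

**Proof of the "if" direction of Theorem 1.** Let $L_0=m$ and $L_{i+1}=M(L_i)$. Suppose that $n$ is large and $H$ is not $G$-good, so that a graph $R$ as above exists. By Lemma 3, $R$ contains an induced
$$L_{kt}C_1+\dots+L_{kt}C_k\qquad\text{with every }C_i=K_1.$$

Apply Lemma 4 repeatedly, as long as every $|C_i|<t$. Each application lowers the index of $L$ by one and raises $\sum_i|C_i|$ by one. So after fewer than $kt$ applications some $C_i$ has $t$ vertices, while every part still has at least $m$ pieces. If $T$ is a spanning tree of this $C_i$, then
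$$G\subseteq mT+K_{k-1}(m)\subseteq R,$$
a contradiction. $\square$

This completes the proof of Theorem 1.

## 4. The two strengthenings

**The bound on $n$.** Fix $k$ and $a$, and note that $t\le a+1$. The number $M(L)$ is polynomial in $m$ and $L$, so $L_{kt}$ is polynomial in $m$. When Lemma 3 is applied with $L=L_{kt}$, every part in its induction has size at most $L^*=((k+1)a)^kL_{kt}$. The standard bound $r(K_m,K_\ell)\le2^{m+\ell}$ shows that this induction works whenever
$$N\ge k^2\,2^{kL^*}\,2^{m+L^*}.$$
The size of $n$ is used nowhere else in Section 3. Since $m\ge2$, it suffices that $n\ge2^{m^c}$ for a suitable $c=c(k,a)$.

**Proof of Theorem 2.** Let $a=|F|$ and $H=F+nK_1$, and define $h$ and $N$ as before. Call a connected graph $C$ a *tile* if $\overline F$ has a $C$-factor. Then $K_1$ is a tile, and the order of every tile divides $a$.

For the "only if" direction, let $C$ be a connected graph that is not a tile. Take a large $n$ such that $|C|$ divides $h$, and let $R=(h/|C|)C+K_{k-1}(h-1)$. A copy of $H$ in $\overline R$ would occupy exactly the vertices of $(h/|C|)C$. No edge of $R$ could join its copy of $F$ to its other $n$ vertices. So the vertex set of that copy of $F$ would be a union of copies of $C$, making $C$ a tile. Hence $H\not\subseteq\overline R$. Goodness gives $G\subseteq R$, and so $G\subseteq mC+K_{k-1}(m)$.

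For the "if" direction, take $R$ as in Section 3, set $t=a+1$, and replace (A) by the following fact.

**(A′)** *If $|S|=a$ and $R[S]$ is a disjoint union of copies of one tile, then $|B(S)|\le h-1$.*

This holds because $F\subseteq\overline R[S]$. Fact (B) is unchanged. Lemma 3 applies (A) only to independent sets, so it still holds.

In Lemma 4, assume that every $C_i$ is a tile. Then $|C_i|$ divides $a$ and is less than $t$. Each $S_i$ induces disjoint copies of $C_i$ or of $K_1$, so (A′) applies to it. The rest of that proof uses $t$ only as a bound on the order of the pieces, and is unchanged.

Now iterate as before, as long as every $C_i$ is a tile. After fewer than $kt$ steps, some $C_i$ is a connected graph on at most $a+1$ vertices that is not a tile. Then $G\subseteq mC_i+K_{k-1}(m)\subseteq R$, a contradiction. $\square$
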